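\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\XX{\mathcal{X}}
\def\ZZ{\mathcal{Z}}
\def\I{\mathbf{1}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A short proof of stationarity for entrance and exit chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampling a Markov chain when it enters a set $A$ from $A^c$, or one step earlier, produces its entrance and exit chains. Mijatovi\'c and Vysotsky found invariant measures for both, starting from a $\sigma$-finite invariant measure of the original chain, which may be recurrent or transient. We give a short proof of their theorem: delete the steps from $A^c$ to $A$ from the transition kernel, and iterate the invariance equation. No induced transformations are needed, and the computation gives a necessary and sufficient condition for invariance. We also reprove their uniqueness theorem for weak Feller chains and their limit theorem for the level-crossings of a random walk.
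\end{abstract}

\maketitle

\section{Introduction}

Suppose that a random walk $S_n=S_0+X_1+\dots+X_n$ on the line is almost surely unbounded in both directions. The points where it lands when it jumps from $(-\infty,0)$ to $[0,\infty)$ form a Markov chain, the chain of \emph{overshoots}. Mijatovi\'c and Vysotsky~\cite{MV20} proved that this chain has the invariant measure
\begin{equation}\label{eq:pi}
\pi_+(dx)=\P(X_1>x)\,\lambda(dx),\qquad x\in\ZZ\cap[0,\infty),
\end{equation}
where $\lambda$ is the Haar measure of the closed group $\ZZ$ generated by the increments.

In~\cite{MV} they showed that this is an instance of a general fact. Let $Y$ be a Markov chain with kernel $P$ and a $\sigma$-finite invariant measure $\mu$, and let $A$ be a measurable set. The endpoints of the steps of $Y$ from $A^c$ to $A$ form the \emph{entrance chain}, and the starting points of these steps form the \emph{exit chain}. The main theorem of~\cite{MV} says that
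\begin{equation}\label{eq:measures}
\nu(dy):=\I_A(y)\int_{A^c}\mu(dx)P(x,dy),\qquad
\xi(dx):=\I_{A^c}(x)P(x,A)\,\mu(dx)
\end{equation}
are invariant for these two chains, and that Kac's formula recovers $\mu$ from $\nu$. The theorem has two forms. One is for recurrent $\mu$ and includes recurrence and ergodicity of $\nu$ and $\xi$ \cite[Theorem~3.1]{MV}. It is proved by inducing the shift on the path space, with the help of several results of infinite ergodic theory. The other allows transience and makes assumptions on the dual chain \cite[Theorem~4.1]{MV}. It is proved separately, through a duality between the sampled chains.

We obtain both forms, in full, from one identity. Write $P=J+K$, where $J$ retains the steps from $A^c$ to $A$ and $K$ retains all the others. Then $\nu=\mu J$, and the entrance chain has kernel $GJ$, where $G=\sum_{k\ge0}K^k$. The equation $\mu=\mu P$ reads $\mu=\nu+\mu K$, and iterating it gives
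\[
\mu=\nu G+\rho,\qquad \rho K=\rho .
\]
Multiplying by $J$, we get $\nu=\nu GJ+\rho J$. So $\nu$ is invariant exactly when $\rho J=0$, and Kac's formula says that $\rho=0$. In the recurrent case $\rho J$ vanishes because its potential is at most $\mu$. In the dual case $\rho$ has an explicit density. Beyond the Markov property, the proof uses only L\'evy's zero--one law (for ergodicity) and regular conditional distributions (to construct the dual chain).

The ingredients are classical. The identity above is a Riesz decomposition, see Kemeny, Snell and Knapp~\cite{KSK}. Iterating the invariance equation with a taboo kernel is the usual way to study a chain watched on a set; see Harris~\cite{Harris}, Revuz~\cite{Revuz}, and Meyn and Tweedie~\cite[Chapter~10]{MT}. Our proof that $\rho J=0$ adapts the familiar proof that excessive measures of recurrent chains are invariant.

The work closest in method is by Baudel, Guyader and Leli\`evre~\cite[Section~3]{BGL}, who study the entrance chain through the block form of the invariance equation. Their chain is weak Feller and positive Harris recurrent on a compact space, so the relevant operators are invertible and no remainder occurs. Leli\`evre, Ramil and Reygner~\cite[Section~5]{LRR} also treat entrance and exit distributions in a positive Harris recurrent setting. What we add is that keeping the remainder $\rho$ makes this kind of calculation work in the whole generality of~\cite{MV}. Ideas taken from~\cite{MV} are indicated where they are used.

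\subsection{Structure of the paper}
Section~\ref{sec:chains} identifies the kernels of the sampled chains and proves the decomposition of $\mu$. The two forms of the main theorem are Theorems~\ref{thm:rec} and~\ref{thm:dual}. The rest is not needed for them: Section~\ref{sec:feller} treats uniqueness, and Sections~\ref{sec:rw} and~\ref{sec:crossings} treat random walks.

\section{The entrance and exit chains}\label{sec:chains}

Let $\XX$ be any measurable space, $Y$ the coordinate process on the space of paths in $\XX$, and $\theta$ the shift. Under $\P_x$ the process $Y$ is a Markov chain with kernel $P$ started at $x$. For a measure $m$, possibly infinite, put $\P_m:=\int\P_x\,m(dx)$. Kernels act on measures from the right and on functions from the left, and $f\cdot m$ is the measure with density $f$. Measures on subsets of $\XX$ are extended by zero. Put $\tau_E:=\inf\{n\ge1:Y_n\in E\}$.

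Fix a measurable set $A$. Let $T=T_1<T_2<\dots$ be the times $k\ge1$ at which $Y_{k-1}\in A^c$ and $Y_k\in A$, with $T_n=\infty$ if there are fewer than $n$ of them. The entrance and exit sequences are
\[
O_n:=Y_{T_n},\qquad U_n:=Y_{T_n-1},\qquad n\ge1.
\]
If $T_n=\infty$, both are sent to a cemetery state. We omit this state from the notation and work with sub-probability kernels. Define
\[
J(x,dy):=\I_{A^c}(x)\I_A(y)P(x,dy),\qquad K:=P-J,\qquad G:=\sum_{k\ge0}K^k .
\]
Then $K^k(x,\cdot)=\P_x(Y_k\in\cdot\,,T>k)$. Put also
\[
j(x):=J(x,\XX),\qquad W(z,dx):=G(z,dx)j(x),\qquad R(x,dy):=J(x,dy)/j(x),
\]
with $R(x,\cdot):=0$ when $j(x)=0$.

\begin{lemma}\label{lem:markov}
The sequences $O$ and $U$ are Markov chains with kernels $WR=GJ$ and $RW$, respectively.
\end{lemma}

\begin{proof}
Summing over the values of $T$ gives
\[
\P_z(U_1\in dx,\,O_1\in dy)=G(z,dx)J(x,dy)=W(z,dx)R(x,dy).
\]
By the strong Markov property, the same formula with $z=O_n$ is the law of $(U_{n+1},O_{n+1})$ given the path up to time $T_n<\infty$. So $U_1,O_1,U_2,O_2,\dots$ is a Markov chain that moves alternately by $R$ and by $W$. Now take every other term.
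\end{proof}

Accordingly, a measure $m$ is \emph{invariant} for $O$ if $mWR=m$, and for $U$ if $mRW=m$. Let $N$ be the set of points from which all $T_n$ are a.s.\ finite. As in~\cite{MV}, a measure on $A$ is \emph{proper} for $O$ if it is carried by $N$, and a measure on $A^c$ is proper for $U$ if it is carried by $N\cap\{j>0\}$.

Let $\mu$ be a $\sigma$-finite measure with $\mu P=\mu$. The measures~\eqref{eq:measures}, called $\mu_A^{entr}$ and $\mu_{A^c}^{exit}$ in~\cite{MV}, are
\[
\nu=\mu J,\qquad \xi=j\cdot\mu .
\]
Both are at most $\mu$, and $\xi R=\nu$. \emph{Kac's formula} is the equality
\begin{equation}\label{eq:kac}
\mu=\nu G,\quad\text{that is,}\quad \mu=\E_\nu\sum_{k=0}^{T-1}\I(Y_k\in\cdot).
\end{equation}

\begin{proposition}\label{prop:main}
There is a measure $\rho\le\mu$ such that
\begin{equation}\label{eq:riesz}
\mu=\nu G+\rho,\qquad \rho K=\rho,
\end{equation}
and $\rho(E)=\lim_n\mu K^n(E)$ whenever $\mu(E)<\infty$. Moreover:
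\begin{enumerate}
\item[a)] $\nu$ is invariant for $O$ $\iff$ $\rho J=0$ $\iff$ $\xi$ is invariant for $U$.
\item[b)] If $\rho J=0$ and $\P_\nu(T=\infty)=0$, then $\nu$ and $\xi$ are proper.
\item[c)] If $\rho J=0$ and $\P_\mu(T=\infty)=0$, then Kac's formula holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Iterating $\mu=\nu+\mu K$ gives $\mu=\sum_{k<n}\nu K^k+\mu K^n$. Hence $\nu G\le\mu$, and $\rho:=\mu-\nu G$ is the stated limit. Here and below we subtract only measures dominated by the $\sigma$-finite measure $\mu$, which is legitimate. Subtracting $\nu G=\nu+\nu GK$ from $\mu=\nu+\mu K$ gives $\rho=\rho K$.

a) By~\eqref{eq:riesz},
\[
\nu WR=\nu GJ=\nu-\rho J,\qquad \xi RW=\nu W=j\cdot(\nu G)=\xi-j\cdot\rho .
\]
The measures $\rho J$ and $j\cdot\rho$ have the same total mass, so they vanish together.

b) By a), each $O_n$ has law $\nu$ under $\P_\nu$. So $\P_\nu(T_n<\infty,\,T_{n+1}=\infty)=\P_\nu(T=\infty)=0$, and the event that some $T_n$ is infinite is $\P_\nu$-null. This event is shift-invariant and $\xi=\nu W\le\sum_k\nu P^k$, so it is also $\P_\xi$-null. Finally, $\xi$ is carried by $\{j>0\}$ by definition.

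c) We have $\P_\rho(T<\infty)=\sum_k\rho K^kJ(\XX)=0$, because $\rho K^kJ=\rho J=0$. Also $\P_\rho(T=\infty)\le\P_\mu(T=\infty)=0$. Hence $\rho=0$.
\end{proof}

In~\cite{MV} the assumptions are stated in terms of the condition
\begin{equation}\label{eq:cross}
\P_{\mu|_A}(\tau_{A^c}=\infty)=\P_{\mu|_{A^c}}(\tau_A=\infty)=0 .
\end{equation}
It says that the paths lying entirely in $A$ or entirely in $A^c$ form a $\P_\mu$-null set. Since $\theta$ preserves $\P_\mu$, the paths that do so from some time on also form a null set. Thus \eqref{eq:cross} implies $\P_\mu(T=\infty)=0$.

\section{Invariance for recurrent chains}

\subsection{Definitions and a recurrence lemma}
An invariant measure $\mu$ is \emph{recurrent} if, whenever $\mu(E)<\infty$, we have $\P_x(\tau_E<\infty)=1$ for $\mu$-a.e.\ $x\in E$. It is \emph{irreducible} if $P\I_E=\I_E$ $\mu$-a.e.\ implies that $E$ or $E^c$ is $\mu$-null. It is \emph{ergodic} if every event $\Gamma$ with $\theta^{-1}\Gamma=\Gamma$ is $\P_\mu$-null or has a $\P_\mu$-null complement. Allowing invariance up to null sets gives the same notion, since $\Gamma$ can be replaced by $\limsup_n\theta^{-n}\Gamma$.

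The following facts are standard, see Foguel~\cite{Foguel}. The martingale argument for c) is a shortened form of the one in \cite[Lemma~3.1]{MV}.

\begin{lemma}\label{lem:rec}
Let $\mu$ be a $\sigma$-finite recurrent invariant measure.
\begin{enumerate}
\item[a)] For measurable $f\ge0$, we have $\sum_nP^nf=\infty$ $\mu$-a.e.\ on $\{f>0\}$.
\item[b)] For every event $F$, the set $\{n\ge0:\theta^nY\in F\}$ is $\P_\mu$-a.e.\ empty or infinite.
\item[c)] If $\mu$ is irreducible, then it is ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\mu(E)<\infty$. The event that the last visit to $E$ occurs at time $n$ is $\P_\mu$-null for $n=0$ by recurrence, and hence for all $n$ by stationarity. So $E$ is visited infinitely often from $\mu$-a.e.\ point of $E$. The set $\{f>0\}$ is a countable union of such sets $E$ with $\inf_Ef>0$.

b) Put $D:=F\setminus\bigcup_{n\ge1}\theta^{-n}F$ and $f(x):=\P_x(D)$. The events $\theta^{-n}D$ are disjoint, so $\sum_nP^nf\le1$. By a), $f=0$ a.e. Hence $D$, and with it every $\theta^{-n}D$, is $\P_\mu$-null.

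c) Let $\theta^{-1}\Gamma=\Gamma$ and $h(x):=\P_x(\Gamma)$. Then $Ph=h$, and $h(Y_n)\to\I_\Gamma$ a.e.\ by L\'evy's zero--one law. By b), a.e.\ the sequence $h(Y_n)$ returns infinitely often to every rational interval containing $h(Y_0)$. So $\I_\Gamma=h(Y_0)$ a.e. Thus $h=\I_E$ a.e.\ for some $E$, and $P\I_E=\I_E$ a.e. By irreducibility, $E$ is trivial, and therefore so is $\Gamma$.
\end{proof}

\subsection{The main theorem for recurrent chains}

\begin{theorem}[{\cite[Theorem~3.1]{MV}}]\label{thm:rec}
Let $\mu$ be a $\sigma$-finite recurrent invariant measure of a Markov chain on a measurable space, and let $\P_\mu(Y_0\in A^c,Y_1\in A)>0$. Then $\nu$ and $\xi$ are invariant, proper and recurrent for $O$ and $U$, respectively. If $\mu$ is irreducible, they are ergodic. Kac's formula holds if $\mu$ is irreducible or \eqref{eq:cross} is satisfied.
\end{theorem}

\begin{proof}
\emph{Invariance.} By~\eqref{eq:riesz}, $\rho P=\rho+\rho J$. Iterating, we get
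\begin{equation}\label{eq:potential}
\sum_{k<n}\rho JP^k\le\rho P^n\le\mu P^n=\mu,\qquad n\ge1 .
\end{equation}
Take a $\mu$-integrable function $f>0$. By~\eqref{eq:potential}, the function $\sum_kP^kf$ is integrable with respect to $\rho J$. But it is infinite $\mu$-a.e.\ by Lemma~\ref{lem:rec}a, and $\rho J\le\mu$. Hence $\rho J=0$, and Proposition~\ref{prop:main}a applies.

\emph{Properness and recurrence.} Put $C:=\{Y_0\in A^c,Y_1\in A\}$. Under $\P_\mu$ restricted to $C$, the pair $(U_1,O_1)=(Y_0,Y_1)$ has law $\xi(dx)R(x,dy)$. So under this measure $O$ and $U$ are the entrance and exit chains started from $\nu$ and $\xi$. Lemma~\ref{lem:rec}b with $F=C$ shows that all $T_n$ are finite a.e.\ on $C$. In particular $\P_\nu(T=\infty)=0$, and Proposition~\ref{prop:main}b gives properness. The same lemma with $F=C\cap\{Y_1\in E\}$ and $F=C\cap\{Y_0\in E\}$ shows that $O$ and $U$ return a.e.\ to any measurable set $E$ in which they start.

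\emph{Ergodicity.} Let $\mu$ be irreducible, and let $\Gamma$ be a measurable shift-invariant set of sequences. Deleting $Y_0$ removes at most the first term of $O$. So the event $\{\text{all }T_n<\infty,\ O\in\Gamma\}$ is $\theta$-invariant, and it is $\P_\mu$-trivial by Lemma~\ref{lem:rec}c. Restricting to $C$, we see that $\nu$ is ergodic. The same argument applies to $U$ and $\xi$.

\emph{Kac's formula.} By Proposition~\ref{prop:main}c it suffices to have $\P_\mu(T=\infty)=0$, and this follows from~\eqref{eq:cross}. It also follows from irreducibility: the invariant event $\{\text{all }T_n<\infty\}$ contains almost all of $C$, so it is not null, and hence its complement is null.
\end{proof}

\subsection{Uniqueness for weak Feller chains}\label{sec:feller}
Let $\XX$ be a separable metric space. The chain is \emph{weak Feller} if $P$ preserves bounded continuous functions. It is \emph{topologically irreducible} if $\P_x(\tau_V<\infty)>0$ for all $x$ and all non-empty open $V$. It is \emph{topologically recurrent} if $\P_x(\tau_V<\infty)=1$ for all open $V$ and all $x\in V$.

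\begin{theorem}[{\cite[Theorem~3.3]{MV}}]\label{thm:feller}
Let $Y$ have these three properties, and let $A$ be a Borel set with $P(x_0,\Int A)>0$ for some $x_0\in\Int(A^c)$. Then $\mu\mapsto\mu J$ and $\mu\mapsto j\cdot\mu$ are bijections from the locally finite invariant Borel measures of $Y$ onto those of $O$ on $A$ and those of $U$ on $A^c$, respectively.
\end{theorem}

The topological estimates in the proof follow~\cite{MV}.

\begin{proof}
Let $V$ be non-empty and open. The sets $V_{i,m}:=\{x:P^i(x,V)>1/m\}$, $i,m\ge1$, are open by the weak Feller property, and they cover $\XX$ by topological irreducibility. This has two consequences.

(i) \emph{An invariant measure $\mu$ with $\mu(V)<\infty$ is locally finite.} Indeed, $\mu(V_{i,m})\le m\mu(V)$.

(ii) \emph{From every point, $Y$ a.s.\ visits $V$ infinitely often.} Indeed, from $x\in V_{i,m}$ the chain returns to $V_{i,m}$ infinitely often. At each return after a fixed time $l$, the conditional probability of the event that $V$ is never visited after time $l$ is at most $1-1/m$. By L\'evy's zero--one law, this event is null.

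\emph{The maps are well defined and injective.} A locally finite invariant $\mu$ is $\sigma$-finite by separability. Choose a non-empty open $V$ with $\mu(V)<\infty$. By (ii), $\sum_kP^k\I_V=\infty$ everywhere, so \eqref{eq:potential}, whose proof did not use recurrence, gives $\rho J=0$. Applying (ii) to $\Int A$ and $\Int(A^c)$ gives $\P_\mu(T=\infty)=0$. By Proposition~\ref{prop:main}, $\nu$ and $\xi$ are invariant, and each determines $\mu$ through $\mu=\nu G=\xi RG$. They are locally finite because they are at most $\mu$.

\emph{The maps are onto.} If $\nu'$ is any invariant measure of $O$, then $\mu:=\nu'G$ satisfies
\[
\mu J=\nu',\qquad \mu P=\nu'+\nu'GK=\mu .
\]
If $\xi'$ is invariant for $U$, then $\nu':=\xi'R$ is invariant for $O$, and the same $\mu$ satisfies $j\cdot\mu=\nu'W=\xi'$. By (i), it remains to find a neighbourhood $V'$ of $x_0$ with $\mu(V')<\infty$.

If $\nu'$ is locally finite, then $\Int A$ is a countable union of open sets of finite measure $\nu'$. One of them, $V$, has $P(x_0,V)>\varepsilon$ for some $\varepsilon>0$. The open set $V':=\{x\in\Int(A^c):P(x,V)>\varepsilon\}$ satisfies $\varepsilon\mu(V')\le\mu J(V)=\nu'(V)<\infty$.

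If $\xi'$ is locally finite, choose an open $V'\subset\Int(A^c)$ containing $x_0$ so small that $\xi'(V')<\infty$ and $P(\cdot,\Int A)>\varepsilon$ on $V'$ for some $\varepsilon>0$. Then $\varepsilon\mu(V')\le\xi'(V')<\infty$.
\end{proof}

\section{Invariance via the dual chain}

We now allow any $\sigma$-finite invariant $\mu$. A chain $\hat Y$ with kernel $\hat P$ and laws $\hat\P_x$ is \emph{dual} to $Y$ relative to $\mu$ if
\begin{equation}\label{eq:dual}
\mu(dx)P(x,dy)=\mu(dy)\hat P(y,dx).
\end{equation}
Then $\mu$ is invariant for $\hat Y$ too. A dual chain exists whenever $\XX$ is Polish. Indeed, partition $\XX$ into sets $E_i$ of finite measure. On $\XX\times E_i$ the left side of~\eqref{eq:dual} is a finite measure with second marginal $\mu|_{E_i}$, and we take for $\hat P$ a regular conditional distribution of $x$ given $y$ \cite[Theorem~6.3]{Kallenberg}. Put
\[
\hat T:=\inf\{k\ge1:\hat Y_{k-1}\in A,\ \hat Y_k\in A^c\}.
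\]

\begin{theorem}\label{thm:dual}
Let $Y$ and $\hat Y$ be dual relative to a $\sigma$-finite measure $\mu$. Then $\nu(dy)=\hat P(y,A^c)\mu(dy)$ on $A$, and the following hold.
\begin{enumerate}
\item[a)] Each of $\nu$ and $\xi$ is invariant for its chain if and only if $\hat\P_\xi(\hat T=\infty)=0$. If in addition $\P_\nu(T=\infty)=0$, both are proper.
\item[b)] Kac's formula holds if and only if $\hat\P_\mu(\hat T=\infty)=0$.
\end{enumerate}
In particular, if both $Y$ and $\hat Y$ satisfy~\eqref{eq:cross}, then $\nu$ and $\xi$ are proper and invariant, and Kac's formula holds.
\end{theorem}

Together with the existence of $\hat Y$, the last sentence is \cite[Theorem~4.1]{MV}. Part a) also contains the version in the introduction of~\cite{MV}, where the assumptions are imposed only $\nu$-a.e.\ and $\xi$-a.e. The reversal of paths below is the one that~\cite{MV} uses for Kac's formula. By Proposition~\ref{prop:main}, it already settles invariance.

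\begin{proof}
Restricting~\eqref{eq:dual} to $A^c\times A$ gives the formula for $\nu$. Restricting it to the complement gives $\mu(dx)K(x,dy)=\mu(dy)\hat K(y,dx)$, where $\hat K$ is $\hat P$ without the steps from $A$ to $A^c$. So $(f\cdot\mu)K=(\hat Kf)\cdot\mu$ for $f\ge0$, and by induction $\mu K^n(dy)=\hat\P_y(\hat T>n)\,\mu(dy)$. Letting $n\to\infty$ on sets of finite measure, we find
\[
\rho(dy)=\hat\P_y(\hat T=\infty)\,\mu(dy).
\]
Thus $\rho$ has total mass $\hat\P_\mu(\hat T=\infty)$, and $\rho J$ has total mass $\int j\,d\rho=\hat\P_\xi(\hat T=\infty)$. Now a) and b) follow from Proposition~\ref{prop:main}.

Condition~\eqref{eq:cross} is symmetric in $A$ and $A^c$. When it holds for both chains, it gives $\P_\mu(T=\infty)=\hat\P_\mu(\hat T=\infty)=0$. Since $\nu,\xi\le\mu$, the last claim follows.
\end{proof}

\section{Random walks in $\R^d$}\label{sec:rw}

Let $S$ be a random walk in $\R^d$, viewed as a chain on the smallest closed subgroup $\ZZ$ that carries $X_1$. The Haar measure $\lambda$ of $\ZZ$ is invariant, and the walk with increments $-X_k$ is dual to $S$ relative to $\lambda$. So Theorem~\ref{thm:dual} gives the following.

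\begin{cor}
Let $A\subset\ZZ$ be a Borel set. Suppose that from $\lambda$-a.e.\ point, $S$ a.s.\ hits each of $-A$ and $-A^c$. Then $\P(X_1\in x-A^c)\lambda(dx)$ on $A$ and $\P(X_1\in A-x)\lambda(dx)$ on $A^c$ are invariant for the entrance and exit chains. They are proper if $S$ likewise hits $A$ and $A^c$.
\end{cor}

This contains \cite[Theorem~5.1]{MV}, which assumes that all four sets are hit. For $d=1$ and $A=\ZZ\cap[0,\infty)$ we recover~\eqref{eq:pi}. For recurrent walks these measures, when non-zero, are recurrent and ergodic, by Theorem~\ref{thm:rec} and the next well-known lemma.

\begin{lemma}\label{lem:rw}
If $S$ is topologically recurrent, then $\lambda$ is recurrent and irreducible.
\end{lemma}

\begin{proof}
For a Borel set $E$, the function $f(x):=\I_E(x)\P_x(\tau_E=\infty)$ satisfies $\sum_nP^nf\le1$. For a bounded open set $V$, duality gives
\[
\int f\sum_n\hat P^n\I_V\,d\lambda=\int_V\sum_nP^nf\,d\lambda<\infty .
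\]
The dual walk is also topologically recurrent, so $\sum_n\hat P^n\I_V=\infty$ on $V$. Hence $f=0$ a.e., which is recurrence.

If $P\I_E=\I_E$ a.e., then by Fubini's theorem $X_1$ a.s.\ belongs to the set of $z$ such that $E+z=E$ up to a null set. This set is a closed subgroup of $\ZZ$, so it equals $\ZZ$. Hence $E$ is trivial.
\end{proof}

\section{Level-crossings in dimension one}\label{sec:crossings}

Let $d=1$. Put $s(x):=1$ for $x\ge0$ and $s(x):=-1$ for $x<0$. Call $k\ge1$ a \emph{crossing time} if $s(S_k)\ne s(S_{k-1})$, and let $L_n$ be the number of crossing times up to $n$.

\begin{theorem}[{\cite[Theorem~6.1]{MV}}]
Let $\E X_1=0$ and $\sigma^2:=\E X_1^2\in(0,\infty)$. For every starting point in $\ZZ$, the variables $\sigma L_n/(\E|X_1|\sqrt n)$ converge in law to $|Z|$, where $Z$ is standard normal.
\end{theorem}

The proof in~\cite{MV} rests on an extension of Perkins's theorem on local times~\cite{Perkins}. We use instead the standard discrete forms of Tanaka's formula and Skorokhod's reflection. The comparison of two starting points is a reduced form of \cite[Proposition~6.1]{MV}. We quote three classical results.
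\begin{itemize}
\item A walk on the line with zero mean is topologically recurrent~\cite{CF}.
\item If a martingale $M$ with $M_0=0$ has increments of constant conditional variance $\sigma^2$ satisfying Lindeberg's condition, then $M_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ converges weakly to standard Brownian motion~\cite{Brown}.
\item For a conservative ergodic measure-preserving map of a $\sigma$-finite space, the ratio of the ergodic sums of integrable functions $f$ and $g\ge0$, with $\int g>0$, tends a.e.\ to $\int f/\int g$ (Hopf's theorem, see~\cite{Aaronson}).
\end{itemize}
By Lemmas~\ref{lem:rw} and~\ref{lem:rec}, Hopf's theorem applies to $\theta$ and $\P_\lambda$.

\begin{proof}
Let $\Lambda_n$ be the sum of $|S_k|$ over the crossing times $k\le n$, and put $M_n:=\sum_{k=1}^ns(S_{k-1})X_k$. Comparing increments shows that
\[
|S_n|=|S_0|+M_n+2\Lambda_n .
\]
Hence $2\Lambda_n\ge2\Lambda_k\ge-M_k-|S_0|$ for all $k\le n$. At the last crossing time $k\le n$, if there is one, $|S_k|\le|X_k|$ and so $2\Lambda_n=2\Lambda_k\le-M_k+|X_k|$. Therefore
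\[
\Bigl|2\Lambda_n-\max_{0\le k\le n}(-M_k)\Bigr|\le|S_0|+\max_{k\le n}|X_k| .
\]
The right side is $o(\sqrt n)$ in probability. The increments of $M$ have absolute values $|X_k|$, so the invariance principle applies. The maximum of Brownian motion on $[0,1]$ has the law of $|Z|$, so $2\Lambda_n/(\sigma\sqrt n)$ converges in law to $|Z|$ from every starting point.

Let $\lambda$ be Lebesgue measure if $\ZZ=\R$, in which case put $h:=0$, and $h$ times counting measure if $\ZZ=h\mathbb Z$. A step $z$ is a crossing for a set of starting points of measure $|z|$, and the integral of $|S_1|$ over this set is $z(z-h)/2$. So $\E_\lambda L_1=\E|X_1|$ and $\E_\lambda\Lambda_1=\sigma^2/2$. By Hopf's theorem, $\Lambda_n/L_n\to\sigma^2/(2\E|X_1|)$ a.s.\ from $\lambda$-a.e.\ starting point. This proves the claim for such points, and thus for all points if $h>0$.

Let $h=0$, $x\in\R$ and $\delta>0$. Run walks $S^x$ and $S^y$ from $x$ and $y$ with the same increments, where $|x-y|\le\delta$. Their signs agree at time $k$ unless $|S^y_k|\le\delta$. Hence
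\[
|L_n^x-L_n^y|\le2\,\#\{0\le k\le n:|S^y_k|\le\delta\}.
\]
By Hopf's theorem, for a.e.\ such $y$ we have $\limsup_n|L_n^x/L_n^y-1|\le4\delta/\E|X_1|$ a.s. Choose one for which the claim also holds. Since $\delta$ is arbitrary, the claim holds for $x$.
\end{proof}

\end{document}
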